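\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\rk}{\operatorname{rk}}

\title{Serre functors, promotion, and fractionally Calabi-Yau\\ lattices of $P$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graded poset, we show that the Serre functors of its lattices of $P$-partitions
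of all heights are governed by a single twist, which acts on linear extensions by a power
of Sch\"utzenberger's promotion. As a consequence, the fractional Calabi-Yau property
passes to smaller heights, and one lattice decides it for all heights at once. We also show
that in characteristic $p$ it passes to the fixed points of $p$-groups.
\end{abstract}

\section{Introduction}

The order-preserving maps from a finite poset $Q$ to $\{0,\dots,c\}$ form a distributive
lattice $L_c(Q)$, the lattice of \emph{$P$-partitions of height $c$}. Every finite
distributive lattice arises in this way. Classical examples are the lattices of partitions
in a rectangle, of Dyck paths, and of plane partitions in a box.

A poset is \emph{fractionally Calabi-Yau} if a positive power of the Serre functor $\Se$ of
its bounded derived category is a shift. Chapoton conjectured this property for the Tamari
lattices \cite{Ch12}. He later predicted it for many posets counted by product formulas,
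among them lattices of plane partitions \cite{Ch25}. It was proved for the Tamari lattices by
Rognerud \cite{Ro} and for all Cambrian lattices by Kleinau \cite{Kl}. Gottesman \cite{Go}
proved it for $L_c(Q)$ when $Q$ is a chain, following work of Y\i ld\i r\i m \cite{Yi} on
Coxeter transformations. Some small distributive examples were found by computer in
\cite{CDIM}.

The proofs in \cite{Ro,Kl,Go} exhibit a large family of interval modules which the Serre
functor permutes up to shift. Such a family has to be found anew in each case, and already
for a distributive lattice with five elements the orbit of a projective module contains
genuine complexes \cite[Example 2.4]{Ro}. In this article we follow the orbit of a
\emph{functor}. This orbit turns out to be the same for all graded posets $Q$, whether or
not their lattices are fractionally Calabi-Yau.

Throughout, $Q$ has $n\geqslant2$ elements and $[N]=\{1<\dots<N\}$. Let $\Inc_N(Q)$ be the
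set of strictly increasing maps $Q\to[N]$, ordered pointwise. It is a distributive lattice
unless it is empty. We call $Q$ \emph{ranked} if there is a function $\rk:Q\to\mathbb Z$
which increases by $1$ along every cover relation. We call it \emph{graded with $r$ ranks}
if all its maximal chains have $r$ elements. In that case, subtracting the rank gives
\[
\Inc_{r+c}(Q)\cong L_c(Q).
\]

Section \ref{rep} fixes the conventions. In Section \ref{model} we construct a second model
of $D^b(\Inc_N(Q))$, in which labels can be inserted and deleted by exact functors. This
gives our first result, proved in Section \ref{rot}.

\begin{theorem}\label{A}
Let $Q$ be ranked and $N\geqslant2$. Over any field, there are fully faithful triangulated
functors $\sigma_0,\dots,\sigma_N:D^b(\Inc_{N-1}(Q))\to D^b(\Inc_N(Q))$ such that
\[
\Se\sigma_j\cong\sigma_{j+1}\Se\quad(0\leqslant j<N),\qquad \Se\sigma_N\cong\sigma_0[n].
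\]
In particular $\Se^{N+1}\sigma_j\cong\sigma_j\Se^N[n]$ for all $j$.
\end{theorem}

So the Serre functor rotates $N+1$ copies of the previous category, and the full turn
$\Se^{N+1}$ is, up to a shift, compatible with changing $N$. In Section \ref{prom} we
compute this full turn on the linear extensions of $Q$. It acts by $\partial^n$, where
$\partial$ is Sch\"utzenberger's promotion.

Say that $\Inc_N(Q)$ is \emph{$a$-periodic} if $\Se^{a(N+1)}$ is isomorphic to a shift. The
empty poset counts as $a$-periodic. Our main result is proved in Section \ref{heights}.

\begin{theorem}\label{B}
Let $Q$ be ranked and $a\geqslant1$. Over any field, the following hold.
\begin{enumerate}
\item If $\Inc_N(Q)$ is $a$-periodic, then so is $\Inc_{N-1}(Q)$.
\item $\Inc_N(Q)$ is $a$-periodic for all $N$ if and only if $\Inc_n(Q)$ is $a$-periodic.
This happens if and only if $\Inc_{n-1}(Q)$ is $a$-periodic and
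$\partial^{an}=\mathrm{id}$.
\item If $Q$ is graded with $r$ ranks and $L_c(Q)$ is $a$-periodic, then
$\Se^{a(r+c+1)}\cong[anc]$.
\end{enumerate}
\end{theorem}

In particular, for a graded poset which is not a chain, \emph{the lattices $L_c(Q)$ are
fractionally Calabi-Yau for all $c$ if and only if the single lattice $L_{n-r-1}(Q)$ is}.
In the other direction, if $L_1(Q)$ is not fractionally Calabi-Yau, then no $L_c(Q)$ with
$c\geqslant1$ is. For every ranked $Q$ we also get a factorization of the characteristic
polynomial of the full turn, valid for all $N$ (Proposition \ref{cox}).

Section \ref{fixed} contains a second inheritance principle. It does not require a lattice.

\begin{theorem}\label{C}
Let $X$ be a finite poset with a least element, and let $G$ be a $p$-group of automorphisms
of $X$. Suppose that $\Se^\ell$ is a shift on $D^b(X)$ over a field of characteristic $p$,
where $\ell\geqslant1$. Then $\Se^\ell$ is a shift on $D^b(X^G)$ over every field of
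characteristic $p$ or $0$.
\end{theorem}

In Section \ref{fam} we deduce infinite families of fractionally Calabi-Yau lattices. They
include the $P$-partitions of every height for the minuscule posets of quadrics and for the
root posets of dihedral groups. We fall short of the problem which motivated this work,
namely Chapoton's conjecture that the lattices of order ideals of root posets are
fractionally Calabi-Yau (see \cite{Ch12,Yi}). For $E_6$, $E_7$, $E_8$ and $F_4$ we obtain
only a reduction of $F_4$ to $E_6$.

\paragraph{Earlier ideas.}
When $Q$ is a chain, the equivalence of Section \ref{model} is a form of Gottesman's
equivalence with higher Auslander algebras \cite{Go}. The simplicial and paracyclic
structure of those algebras is studied in \cite{DJW,Be}. The passage from $P$-partitions to
increasing labelings is used in dynamical combinatorics by Dilks, Pechenik and Striker
\cite{DPS}. Mandel and Pechenik \cite{MP} delete unused labels to reduce questions on
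$K$-promotion at all heights to a finite check. Theorem \ref{B} is a homological
counterpart of their reduction. Testing periodicity on projectives and on triangular
families comes from \cite{Ro,Go}, and Theorem \ref{C} is an application of classical Smith
theory.

\section{Representations of finite posets}\label{rep}

Let $\kk$ be a field. A representation of a finite poset $X$ is a functor from $X$ to finite
dimensional vector spaces, and $D^b(X)$ is the bounded derived category of representations.
For $x\in X$ we have the simple representation $S_x$, the projective $P_x$ supported on
$\{y\geqslant x\}$, and the injective $I_x$ supported on $\{y\leqslant x\}$. The Serre
functor is the derived Nakayama functor, so $\Se P_x\cong I_x$.

We write $\Hom^\bullet(Y,Z)=\bigoplus_i\Hom(Y,Z[i])$, and $\langle-\rangle$ for the thick
subcategory generated by a family. A set of simples generates the complexes whose cohomology
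is supported on that set. By induction on the order,
\begin{equation}\label{flags}
\langle P_y:y\geqslant x\rangle=\langle S_y:y\geqslant x\rangle,\qquad
\langle I_y:y\leqslant x\rangle=\langle S_y:y\leqslant x\rangle.
\end{equation}

On a product of posets, the external tensor product $\boxtimes$ satisfies the K\"unneth
formula and commutes with Serre functors. We apply this to the grid $[N]^Q$ of all maps
$T:Q\to[N]$. Put $|T|=\sum_qT(q)$. From the case of a single chain we get:
\begin{equation}\label{homs}
\begin{aligned}
\Hom^\bullet(P_T,P_{T'})\neq0&\iff T'\leqslant T,\\
\Hom^\bullet(S_T,S_{T'})\neq0&\iff T'-T\in\{0,1\}^Q.
\end{aligned}
\end{equation}
These spaces are one-dimensional when nonzero, in degrees $0$ and $|T'|-|T|$ respectively.

A subcategory is \emph{admissible} if its inclusion has a left adjoint $\lambda$ and a right
adjoint $\rho$. In $D^b(X)$, a subcategory generated by an exceptional sequence is admissible
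\cite{BK}. Choose for each $q\in Q$ either the projectives or the simples of $[N]$. By
\eqref{homs}, any set of external products of the chosen objects can be ordered into an
exceptional sequence, so it generates an admissible subcategory.

\begin{lemma}[\cite{BK}]\label{serre}
\begin{enumerate}
\item An admissible subcategory $\U$ of a category with Serre functor $\Se$ has the Serre
functor $\rho\Se|_\U$, with quasi-inverse $\lambda\Se^{-1}|_\U$.
\item If $F\dashv G\dashv F'$ are adjoint functors between categories with Serre functors,
then $\Se F\cong F'\Se$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements follow from Serre duality and the Yoneda lemma. For the second,
\[
\Hom(Z,F'\Se Y)\cong\Hom(GZ,\Se Y)\cong\Hom(Y,GZ)^*\cong\Hom(FY,Z)^*\cong\Hom(Z,\Se FY).
\qedhere
\]
\end{proof}

\section{A second model for the derived category}\label{model}

Define the admissible subcategory
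\[
\B_N=\langle S_T:T\in\Inc_N(Q)\rangle\subseteq D^b([N]^Q).
\]
It consists of the complexes whose cohomology vanishes outside $\Inc_N(Q)$. This subset of
the grid is not convex in general, so the next equivalence is not given by extension by zero.

\begin{proposition}\label{equiv}
If $Q$ is ranked, there is a triangulated equivalence $D^b(\Inc_N(Q))\simeq\B_N$.
\end{proposition}
\begin{proof}
For $j\in\mathbb Z$, let $\HH_j\subseteq D^b([N]^Q)$ be generated by the objects
\[
\Big(\underset{\rk q<j}{\boxtimes}S_{T(q)}\Big)\boxtimes
\Big(\underset{\rk q\geqslant j}{\boxtimes}P_{T(q)}\Big),\qquad T\in\Inc_N(Q).
\]
For large $j$ this is $\B_N$. For small $j$ it is the homotopy category of bounded complexes
of sums of the $P_T$ with $T\in\Inc_N(Q)$. This is $D^b(\Inc_N(Q))$, since $\Inc_N(Q)$ is a
full subposet of the grid. It remains to prove that $\HH_j\simeq\HH_{j+1}$.

Split $Q=Q_-\sqcup Q_0\sqcup Q_+$ according to whether the rank is less than, equal to, or
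greater than $j$. Then $Q_0$ is an antichain and no cover relation joins $Q_-$ to $Q_+$. For
$V\in[N]^{Q_0}$ we define two subcategories.
\begin{itemize}
\item $\U_V\subseteq D^b([N]^{Q_-})$ is generated by the $S_{T_-}$ such that $T_-\sqcup V$
is strictly increasing on $Q_-\sqcup Q_0$.
\item $\W_V\subseteq D^b([N]^{Q_+})$ is generated by the $P_{T_+}$ such that $V\sqcup T_+$
is strictly increasing on $Q_0\sqcup Q_+$.
\end{itemize}
A labeling is strictly increasing as soon as it is so on cover relations. Hence, with $V$
running through $[N]^{Q_0}$,
\[
\HH_j=\langle\U_V\boxtimes P_V\boxtimes\W_V\rangle,\qquad
\HH_{j+1}=\langle\U_V\boxtimes S_V\boxtimes\W_V\rangle.
\]
If $V'\leqslant V$, then $\U_{V'}\subseteq\U_V$ and $\W_V\subseteq\W_{V'}$. By the first of
these inclusions and \eqref{flags}, the following two subcategories coincide:
\[
\U:=\langle\U_V\boxtimes P_V\boxtimes D^b([N]^{Q_+})\rangle
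=\langle\U_V\boxtimes S_V\boxtimes D^b([N]^{Q_+})\rangle.
\]
Both $\U$ and $\U_V$ are admissible. Let $\lambda,\rho$ and $\lambda_V,\rho_V$ be the
respective adjoints. We claim that, for all $Y$ and $Z$,
\begin{equation}\label{proj}
\lambda(Y\boxtimes P_V\boxtimes Z)\cong\lambda_VY\boxtimes P_V\boxtimes Z,\qquad
\rho(Y\boxtimes S_V\boxtimes Z)\cong\rho_VY\boxtimes S_V\boxtimes Z.
\end{equation}
The right-hand sides lie in $\U$. Let $C$ be the cone of $Y\to\lambda_VY$, so that
$\Hom^\bullet(C,\U_V)=0$. For $u\in\U_{V'}$ and any $Z'$, the space
\[
\Hom^\bullet(C\boxtimes P_V\boxtimes Z,\ u\boxtimes P_{V'}\boxtimes Z')
\]
vanishes. Indeed, either $V'\not\leqslant V$ and the middle factor is zero, or
$u\in\U_{V'}\subseteq\U_V$ and the first factor is zero. This proves the first formula. The
second is proved in the same way from the second description of $\U$, because
$\Hom^\bullet(S_{V'},S_V)\neq0$ forces $V'\leqslant V$.

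Put $\HH'=\langle\U_V\boxtimes S_V\boxtimes\Se\W_V\rangle\subseteq\U$. It is the image of
$\HH_{j+1}$ under the autoequivalence $\mathrm{id}\boxtimes\mathrm{id}\boxtimes\Se$. We show
that the Serre functor of $\U$ maps $\HH_j$ onto $\HH'$.

Let $u\in\U_V$ and $w\in\W_V$. The object
$\Se(u\boxtimes P_V\boxtimes w)=\Se u\boxtimes I_V\boxtimes\Se w$ is generated by the objects
$\Se u\boxtimes S_{V'}\boxtimes\Se w$ with $V'\leqslant V$. Since $w\in\W_{V'}$, formula
\eqref{proj} shows that $\rho$ maps each of them into $\HH'$. So $\rho\Se\HH_j\subseteq\HH'$.

Conversely, \eqref{flags} gives $\Se^{-1}S_V\in\langle P_{V'}:V'\leqslant V\rangle$. Hence
$\Se^{-1}(u\boxtimes S_V\boxtimes\Se w)$ is generated by the objects
$\Se^{-1}u\boxtimes P_{V'}\boxtimes w$ with $V'\leqslant V$. By \eqref{proj}, $\lambda$ maps
each of them into $\HH_j$. So $\lambda\Se^{-1}\HH'\subseteq\HH_j$. By Lemma \ref{serre}(1),
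we get $\HH_j\simeq\HH'\simeq\HH_{j+1}$.
\end{proof}

Serre functors are intrinsic, so we may work in $\B_N$ from now on. The next result reduces
periodicity in $\B_N$ to a statement about objects.

\begin{proposition}\label{rigid}
Let $\ell\geqslant1$. Suppose that for every $T\in\Inc_N(Q)$ there are representations
$Y_T^+$ and $Y_T^-$ in $\B_N$ such that:
\begin{enumerate}
\item both are one-dimensional at $T$;
\item $Y^+_T$ is supported on $\{T'\geqslant T\}$ and $Y^-_T$ on $\{T'\leqslant T\}$;
\item $\Se^\ell$ maps each of them to a shift of itself.
\end{enumerate}
Then $\Se^\ell$ is isomorphic to a shift on $\B_N$.
\end{proposition}
\begin{proof}
We may assume $\Inc_N(Q)\neq\emptyset$. In this proof all labelings lie in $\Inc_N(Q)$. If
$T<T'$, choose $q$ maximal with $T(q)<T'(q)$. Raising $T(q)$ by $1$ gives an element of
$\Inc_N(Q)$ below or equal to $T'$. So a cover relation raises exactly one label by $1$.

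By induction on the order,
\[
\langle Y^+_{T'}:T'\geqslant T\rangle=\langle S_{T'}:T'\geqslant T\rangle,\qquad
\langle Y^-_{T'}:T'\leqslant T\rangle=\langle S_{T'}:T'\leqslant T\rangle.
\]
Thus $\Se^\ell$ preserves both subcategories, and also their intersection
$\langle S_T\rangle$. Hence $\Se^\ell S_T\cong S_T[m_T]$ for some integer $m_T$. For a cover
relation, $\Hom^\bullet(S_T,S_{T'})$ is nonzero and concentrated in one degree, so
$m_T=m_{T'}$. Therefore $m_T=m$ is constant.

By \eqref{homs}, $\bigoplus_TS_T[\,|T|\,]$ is a tilting object of $\B_N$. So
$\B_N\simeq D^b(B)$, where $B$ is its endomorphism algebra \cite{Ke}. This algebra is
directed, hence of finite global dimension. It has a basis $b_{T,T'}$ indexed by the pairs
with $T'-T\in\{0,1\}^Q$. By the K\"unneth formula, the composite of $b_{T,T'}$ and
$b_{T',T''}$ is nonzero whenever $T''-T\in\{0,1\}^Q$. It follows that $B$ is generated by the
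idempotents $b_{T,T}$ and the elements attached to cover relations.

We have $\Se^\ell B\cong B[m]$. By \cite[Proposition 4.3]{HI}, this implies that
$\Se^\ell[-m]$ is isomorphic to the twist by an algebra automorphism $\phi$ of $B$. This twist
fixes each indecomposable projective. After composing $\phi$ with an inner automorphism, we
may therefore assume that it fixes each $b_{T,T}$. It then multiplies $b_{T,T'}$ by a scalar
$\gamma(T,T')\neq0$.

Let $T_1\neq T_2$ both cover $T$. The two paths from $T$ to $T_1\vee T_2$ give nonzero
multiples of the same basis element, so the products of $\gamma$ along them agree. In a finite
distributive lattice, any two maximal chains of an interval are connected by such square
moves. Hence the product of $\gamma$ along a saturated chain from the least element to $T$ is
a well-defined scalar $u(T)$, and $\gamma(T,T')=u(T')/u(T)$ on cover relations. So $\phi$ is
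inner and $\Se^\ell\cong[m]$.
\end{proof}

\section{Inserting and deleting labels}\label{rot}

Let $N\geqslant2$. For $1\leqslant j\leqslant N$, let $e_j:[N-1]\to[N]$ be the increasing
injection which omits $j$. For $1\leqslant j<N$, let $d_j:[N]\to[N-1]$ be the increasing
surjection which identifies $j$ and $j+1$. Acting on every coordinate, they give maps between
the grids $[N-1]^Q$ and $[N]^Q$. We define exact functors on representations:
\begin{itemize}
\item $\delta_j$ is the pullback along $e_j$, for $1\leqslant j\leqslant N$;
\item $\sigma_j$ is the pullback along $d_j$, for $1\leqslant j<N$;
\item $\sigma_0$ is the extension by zero along $e_1$, whose image is an upper set;
\item $\sigma_N$ is the extension by zero along $e_N$, whose image is a lower set.
\end{itemize}
We have adjunctions of posets $e_{j+1}\dashv d_j\dashv e_j$. Moreover $\sigma_0$ is the left
Kan extension along $e_1$, and $\sigma_N$ is the right Kan extension along $e_N$. So there is
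a string of adjunctions
\begin{equation}\label{string}
\sigma_0\dashv\delta_1\dashv\sigma_1\dashv\delta_2\dashv\cdots\dashv\delta_N\dashv\sigma_N.
\end{equation}
It passes to the derived categories, since all the functors are exact. The units of
$\sigma_j\dashv\delta_{j+1}$ and the counit of $\delta_N\dashv\sigma_N$ are isomorphisms, so
every $\sigma_j$ is fully faithful.

If $d_jT$ is strictly increasing, then so is $T$. Also, $e_jT$ is strictly increasing exactly
when $T$ is. Hence \eqref{string} restricts to a string of adjunctions between $\B_{N-1}$ and
$\B_N$.

\begin{lemma}\label{closing}
There is an isomorphism $\Se\sigma_N\cong\sigma_0[n]$ of functors
$D^b([N-1]^Q)\to D^b([N]^Q)$.
\end{lemma}
\begin{proof}
First consider a single coordinate. Let $V=(V_1\to\dots\to V_{N-1})$, with all maps denoted by
$f$, and put $V_0=V_N=0$. Applying the Nakayama functor to the standard projective resolution
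of $\sigma_NV$ gives the complex
\[
\bigoplus_{i<N}V_i\otimes I_{i+1}\longrightarrow\bigoplus_{i<N}V_i\otimes I_i
\]
in degrees $-1$ and $0$. At the vertex $j$, it is the map
\[
\bigoplus_{j-1\leqslant i<N}V_i\longrightarrow\bigoplus_{j\leqslant i<N}V_i,\qquad
(v_i)\longmapsto(v_i-fv_{i-1}).
\]
This map is surjective, and projection to $V_{j-1}$ identifies its kernel with $V_{j-1}$. The
map induced on kernels from the vertex $j$ to the vertex $j+1$ is $f$. So we get a
quasi-isomorphism $\sigma_0V[1]\to\Se\sigma_NV$ which is natural at the level of complexes. We
apply it in each of the $n$ coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{equiv}, we can work with $\B_{N-1}$ and $\B_N$. Lemma \ref{serre}(2),
applied to the restriction of \eqref{string}, gives $\Se\sigma_j\cong\sigma_{j+1}\Se$ for
$j<N$.

Let $Y\in\B_{N-1}$. By Lemma \ref{closing}, the Serre functor of the grid maps $\sigma_NY$ to
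$\sigma_0Y[n]$, which already lies in $\B_N$. By Lemma \ref{serre}(1), the Serre functor of
$\B_N$ also satisfies $\Se\sigma_N\cong\sigma_0[n]$. Therefore
\[
\Se^{N+1}\sigma_0\cong\Se\sigma_N\Se^N\cong\sigma_0\Se^N[n].
\]
The same holds for $\sigma_j\cong\Se^j\sigma_0\Se^{-j}$.
\end{proof}

We define the \emph{twist} of $\B_N$ by $\M_N=\Se^{N+1}[-nN]$. Theorem \ref{A} and passage to
adjoints give, for all $j$,
\begin{equation}\label{twist}
\M_N\sigma_j\cong\sigma_j\M_{N-1},\qquad\delta_j\M_N\cong\M_{N-1}\delta_j.
\end{equation}

\section{The twist and promotion}\label{prom}

A \emph{linear extension} of $Q$ is an order-preserving bijection $w:Q\to[n]$. Let
$q_0=w^{-1}(n)$. As long as $q_i$ is not minimal, let $q_{i+1}$ be its lower cover with the
largest label. This defines a chain $q_0>\dots>q_s$. By convention put $w(q_{s+1})=0$. The
\emph{promotion} of $w$ is the linear extension given by
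\[
(\partial w)(q_i)=w(q_{i+1})+1,\qquad
(\partial w)(q)=w(q)+1\ \text{ for }q\notin\{q_0,\dots,q_s\}.
\]
This is Sch\"utzenberger's bijection or its inverse, depending on conventions \cite{St}.

\begin{lemma}\label{square}
In the Grothendieck group of $\B_{2n-1}$ we have
$\Se^2[S_{2w-1}]=\pm[S_{2\partial w-1}]$.
\end{lemma}
\begin{proof}
Put $N=2n-1$, $V=2w$, $T=2w-1$ and $T'=2\partial w-1$. The Euler form $\chi$ is unimodular by
\eqref{homs}, and $\chi(y,\Se x)=\chi(x,y)$.

For $0\leqslant i\leqslant s$, put $a_i=V(q_{i+1})+1$ and $b_i=V(q_i)-1$. Then
$a_i\leqslant b_i$, $a_s=1$ and $b_0=N$. Let $Z_i$ be the external product with the following
factors:
\begin{itemize}
\item the interval representation $[a_i,b_i]$ of $[N]$ at $q_i$;
\item the simple $S_{V(q_{k+1})}$ at $q_k$, for $k<i$;
\item the simple $S_{V(q)}$ at every other element $q$.
\end{itemize}
Each $q_{k+1}$ has the largest label among the lower covers of $q_k$. So every labeling in the
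support of $Z_i$ is strictly increasing, and $Z_i\in\B_N$. Put $z=\sum_i(-1)^i[Z_i]$.

On the chain $[N]$, the nonzero Euler forms between a simple and an interval are
\[
\chi(S_b,[a,b])=\chi([a,b],S_a)=1,\qquad
\chi(S_{a-1},[a,b])=\chi([a,b],S_{b+1})=-1.
\]
Let $U\in\Inc_N(Q)$. For $i<s$, write $v=V(q_{i+1})$. Note that $Z_i$ and $Z_{i+1}$ have the
same factors away from $q_i$ and $q_{i+1}$.

We first compute $\chi(S_U,z)$. The term $\chi(S_U,Z_i)$ can be nonzero only when
$U(q_i)=a_i-1$ or $U(q_i)=b_i$. For $i<s$, compare two cases.
\begin{itemize}
\item The case $U(q_i)=a_i-1=v$ of $Z_i$. It requires $U(q_{i+1})\in\{v-1,v\}$, so
$U(q_{i+1})=v-1$ by strictness. These two coordinates contribute $(-1)(-1)=1$.
\item The case $U(q_{i+1})=b_{i+1}=v-1$ of $Z_{i+1}$. It requires $U(q_i)\in\{v-1,v\}$, so
$U(q_i)=v$. These two coordinates contribute $1$.
\end{itemize}
The two cases cancel in $z$. Since $a_s-1=0$ is not a label, only the case $U(q_0)=N$ of
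$Z_0$ remains. It requires $U(q)\in\{T(q),T(q)+1\}$ for $q\neq q_0$. Comparing with
\eqref{homs}, we get $\chi(S_U,z)=(-1)^{n-1}\chi(S_T,S_U)$ for all $U$. Hence
$z=\pm\Se[S_T]$.

We now compute $\chi(z,S_U)$. The term $\chi(Z_i,S_U)$ can be nonzero only when $U(q_i)=a_i$
or $U(q_i)=b_i+1$. For $i<s$, consider the case $U(q_i)=a_i$ of $Z_i$ and the case
$U(q_{i+1})=b_{i+1}+1$ of $Z_{i+1}$. By strictness, both require
$(U(q_i),U(q_{i+1}))=(v+1,v)$. In both cases these two coordinates contribute $1$, so the
cases cancel. Since $b_0+1$ is not a label, only the case $U(q_s)=1$ of $Z_s$ remains. It
requires $U(q)\in\{T'(q)-1,T'(q)\}$ for $q\neq q_s$. We get
$\chi(z,S_U)=(-1)^{s+n-1}\chi(S_U,S_{T'})$ for all $U$. Hence $\Se z=\pm[S_{T'}]$.
\end{proof}

Let $\K_N\subseteq\B_N$ be the subcategory generated by the $S_T$ with $T$ surjective. It is
the intersection of the kernels of the $\delta_j$. By \eqref{twist}, $\M_N$ restricts to an
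autoequivalence of $\K_N$. Note that $\K_N=0$ for $N>n$.

\begin{proposition}\label{top}
For every linear extension $w$, the object $\M_nS_w$ is a shift of $S_{\partial^nw}$.
\end{proposition}
\begin{proof}
The surjective elements of $\Inc_n(Q)$ are the linear extensions. They all have the same sum,
so by \eqref{homs} the $S_w$ are pairwise orthogonal. Thus $\K_n$ is semisimple, and $\M_n$
permutes the $S_w$ up to shift. The permutation can be read in the Grothendieck group.

The pullback along the map $[n]\to[2n-1]$, $x\mapsto2x-1$, is a composite of functors
$\delta_j$. It sends $S_{2w-1}$ to $S_w$, and it intertwines $\M_{2n-1}$ with $\M_n$. As
$\M_{2n-1}$ is a shift of $\Se^{2n}$, the result follows from Lemma \ref{square}.
\end{proof}

\section{Periodicity at all heights}\label{heights}

By Proposition \ref{equiv}, $\Inc_N(Q)$ is $a$-periodic exactly when $\M_N^a$ is a shift.

\begin{lemma}\label{step}
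Suppose that $\M_{N-1}^a$ is a shift, and that $\M_N^a$ maps $S_T$ to a shift of itself for
every surjective $T\in\Inc_N(Q)$. Then $\M_N^a$ is a shift.
\end{lemma}
\begin{proof}
We apply Proposition \ref{rigid} with $\ell=a(N+1)$. For $T$ surjective, take $Y^\pm_T=S_T$.
Otherwise $T$ omits a label $j$, so $T=e_jT'$ with $T'\in\Inc_{N-1}(Q)$. Take
\[
Y^+_T=\sigma_{j-1}S_{T'},\qquad Y^-_T=\sigma_jS_{T'}.
\]
If $j=1$, then $Y_T^+=S_T$. If $j>1$, then $Y^+_T$ is one-dimensional on the fibre of
$d_{j-1}$ over $T'$ and zero elsewhere, and $T$ is the least element of this fibre. Likewise,
$Y_T^-=S_T$ if $j=N$. If $j<N$, then $Y^-_T$ is one-dimensional on the fibre of $d_j$ over
$T'$ and zero elsewhere, and $T$ is the greatest element of this fibre. By \eqref{twist},
$\M_N^a$ maps $Y^\pm_T$ to a shift of itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) If $\M_N^a\cong[m]$, then $\sigma_0\M_{N-1}^a\cong\sigma_0[m]$. Since $\sigma_0$ is fully
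faithful, $\M_{N-1}^a\cong[m]$.

(2) Suppose that $\M_n^a$ is a shift. By (1), so is $\M_N^a$ for $N<n$. For $N>n$ there is no
surjective labeling, so Lemma \ref{step} and induction show that $\M_N^a$ is a shift.
Proposition \ref{top} gives $\partial^{an}=\mathrm{id}$. Conversely, suppose that
$\M_{n-1}^a$ is a shift and $\partial^{an}=\mathrm{id}$. Then Proposition \ref{top} and Lemma
\ref{step} show that $\M_n^a$ is a shift.

(3) The poset $\Inc_r(Q)$ is a point, so $\M_r=[-nr]$. The proof of (1) shows that the amount
of shift does not change when $N$ decreases. Hence $\M_{r+c}^a\cong[-anr]$, which means
$\Se^{a(r+c+1)}\cong[anc]$.
\end{proof}

A poset $\Inc_N(Q)$ is fractionally Calabi-Yau if and only if it is $a$-periodic for some
$a$. Since $\partial$ has finite order, we obtain the test announced in the introduction.

\begin{corollary}\label{test}
Let $Q$ be ranked. If $\Inc_{n-1}(Q)$ is empty or fractionally Calabi-Yau, then every
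nonempty $\Inc_N(Q)$ is fractionally Calabi-Yau.
\end{corollary}

The next result needs no periodicity assumption. Recall that the Coxeter transformation is the
action of $\Se[-1]$ on the Grothendieck group $K_0$.

\begin{proposition}\label{cox}
Let $Q$ be ranked, and let $f_k$ be the characteristic polynomial of $\M_k$ on $K_0(\K_k)$.
For every $N$, the characteristic polynomial of $\M_N$ on $K_0(\B_N)$ is
\[
\prod_{k=1}^nf_k^{\binom Nk}.
\]
Consequently:
\begin{enumerate}
\item there is a constant $\theta\geqslant1$ such that the Coxeter transformation of
$\Inc_N(Q)$ has spectral radius $\theta^{1/(N+1)}$ for all $N\geqslant n$;
\item the proportion of its eigenvalues which are not roots of unity is $O(1/N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\Sigma\subseteq[N]$, let $K_\Sigma$ be spanned by the $[S_T]$ such that the image of $T$
contains $\Sigma$. This is the intersection of the kernels of the $\delta_j$, $j\in\Sigma$, on
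$K_0$. So it is stable under $\M_N$.

For $\Sigma\neq\emptyset$, pullback along the inclusion of $\Sigma$ is a composite of functors
$\delta_j$. It induces an isomorphism
\[
K_\Sigma\Big/\sum_{\Sigma'\supsetneq\Sigma}K_{\Sigma'}\ \cong\ K_0(\K_{|\Sigma|})
\]
which intertwines the twists. Filtering by $|\Sigma|$ gives the formula.

On $K_0$, the twist $\M_N$ is the $(N+1)$-th power of the Coxeter transformation, up to sign.
This gives (1), where $\theta$ is the largest modulus of a root of $f_1\cdots f_n$. By
Proposition \ref{top}, $\M_n$ acts on $K_0(\K_n)\neq0$ by a signed permutation. So the roots
of $f_n$ are roots of unity, and (2) follows.
\end{proof}

\section{Fixed points of $p$-groups}\label{fixed}

We use the following form of Smith's theorem (see \cite[Chapter VII]{Br}).

\begin{lemma}\label{smith}
Let $\kk$ have characteristic $p$, and let $G=\mathbb Z/p$ act on a finite dimensional complex
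$C$ by permuting a homogeneous basis. Suppose that the fixed basis elements span a subcomplex
$C'$. If $C$ is acyclic, then so is $C'$.
\end{lemma}
\begin{proof}
The quotient $C/C'$ is a bounded complex of free $\kk G$-modules, so $C$ and $C'$ have the same
Tate hypercohomology. That of $C$ is zero, and that of $C'$ is
$H(C')\otimes\widehat H^\bullet(G,\kk)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A representation $V$ of $X$ has a bar resolution with terms $V(x_0)\otimes P_{x_s}$, indexed
by the chains $x_0<\dots<x_s$. Replacing $P_{x_s}$ by $I_{x_s}$ gives $\Se V$. Iterating, we
represent the value of $\Se^\ell P_x$ at $y$ by a complex $C_X(x,y)$ defined over $\mathbb Z$.
Its basis is the set of tuples of nonempty chains $(\gamma_1,\dots,\gamma_\ell)$ such that
\[
x\leqslant\min\gamma_1,\qquad\min\gamma_{i+1}\leqslant\max\gamma_i,\qquad
y\leqslant\max\gamma_\ell.
\]
The differential deletes one element of one chain, with a sign depending only on positions and
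lengths. Tuples which violate the conditions count as zero. For $x\leqslant x'$ and
$y\leqslant y'$, the structure maps are the inclusion $C_X(x',y)\to C_X(x,y)$ and the
projection $C_X(x,y)\to C_X(x,y')$.

We claim that $\Se^\ell$ is a shift if and only if the following complexes are acyclic:
\begin{enumerate}
\item[(a)] $C_X(x,y)$, for $x\not\leqslant y$;
\item[(b)] the cone of $C_X(x,y)\to C_X(x,y')$, for $x\leqslant y\leqslant y'$;
\item[(c)] the cone of $C_X(x',y)\to C_X(x,y)$, for $x\leqslant x'\leqslant y$.
\end{enumerate}
Necessity is clear. Conversely, (a) and (b) give $\Se^\ell P_x\cong C_X(x,x)\otimes P_x$. Let
$\hat0$ be the least element. By (b) and (c), each $C_X(x,x)$ is quasi-isomorphic to
$C_X(\hat0,\hat0)$. Since $\Se^\ell P_x$ is indecomposable, it is isomorphic to $P_x[m]$ with
$m$ independent of $x$. For a poset with a least element, this implies $\Se^\ell\cong[m]$ by
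\cite[Theorem 1.2]{Ro}. This proves the claim.

Now let $G$ have order $p$, and let $x,y\in X^G$. Then $G$ permutes the basis of $C_X(x,y)$. A
chain which is stable under $G$ is fixed pointwise. So the fixed basis elements span the
subcomplex $C_{X^G}(x,y)$, and the same holds for the cones in (b) and (c). Also
$\hat0\in X^G$. By Lemma \ref{smith}, conditions (a)--(c) pass from $X$ to $X^G$ in
characteristic $p$. For a general $p$-group, take a normal subgroup of order $p$ and use
induction.

Finally, these are finite complexes of free abelian groups. Their acyclicity depends only on
the characteristic, and acyclicity in characteristic $p$ implies acyclicity in characteristic
$0$.
\end{proof}

\section{Families of fractionally Calabi-Yau lattices}\label{fam}

If $Q$ is a chain, then $\Inc_{n-1}(Q)$ is empty and there is only one linear extension.
Theorem \ref{B} then recovers Gottesman's isomorphism $\Se^{n+c+1}\cong[nc]$ on $L_c([n])$
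\cite{Go}. The next case is the following.

\begin{corollary}\label{quadric}
Let $Q$ be a ranked poset which contains a chain with $n-1$ elements. Over any field, every
nonempty $\Inc_N(Q)$ is fractionally Calabi-Yau.

If moreover $Q$ is graded and is not a chain, then $\Se^{2(n+c)}\cong[2nc]$ on $L_c(Q)$. In
that case, for $c\geqslant1$, the functor $\Se^{n+c}$ is a shift if and only if $n$ is even.
\end{corollary}
\begin{proof}
In $\Inc_{n-1}(Q)$ the labels of the long chain are forced, and only one label can vary. So
this poset is empty or a chain, and Corollary \ref{test} applies.

In the graded case $r=n-1$, and $\Inc_{n-1}(Q)$ is a point. The poset $Q$ has exactly one
incomparable pair. It therefore has two linear extensions, and $\partial$ exchanges them. We
conclude by Theorem \ref{B}.
\end{proof}

The graded posets in this corollary include the double-tailed diamonds, which are the
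minuscule posets of the even-dimensional quadrics. They also include the root posets of the
dihedral groups.

Theorem \ref{B} can also be applied in two different directions of the same lattice.

\begin{corollary}\label{box}
Over any field, $\Se^{b+c+2}\cong[2bc]$ on the lattice of plane partitions in a
$2\times b\times c$ box.
\end{corollary}
\begin{proof}
This lattice is $L_c([2]\times[b])$, and here $n=2b$ and $r=b+1$. We show by induction on $b$
that it is $1$-periodic for all $c$. For $b=1$, the poset $[2]\times[b]$ is a chain. For
$b>1$, Theorem \ref{B}(2) reduces us to the lattice
\[
\Inc_{2b}([2]\times[b])\cong L_{b-1}([2]\times[b])\cong L_b([2]\times[b-1]).
\]
In both descriptions, being $1$-periodic means that $\Se^{2b+1}$ is a shift. This holds by
the induction hypothesis.
\end{proof}

Let $H_b=\{(i,j):1\leqslant i\leqslant j\leqslant b\}\subseteq[b]\times[b]$ be the shifted
staircase. Then $L_c(H_b)$ is the lattice of symmetric plane partitions in a
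$b\times b\times c$ box.

\begin{corollary}
In characteristic $0$ or $2$, the lattice $L_2(H_b)$ is fractionally Calabi-Yau for every $b$,
and the lattice $L_c(H_4)$ is fractionally Calabi-Yau for every $c$.
\end{corollary}
\begin{proof}
The lattice $L_2(H_b)$ is the set of fixed points of the transposition on
$L_2([b]\times[b])$. So the first statement follows from Corollary \ref{box} and Theorem
\ref{C}. The poset $H_4$ has $n=10$ and $r=7$, so $\Inc_{n-1}(H_4)\cong L_2(H_4)$. The second
statement follows from Corollary \ref{test}.
\end{proof}

\begin{remark}
For the two exceptional minuscule posets, $(n,r)$ is $(16,11)$ and $(27,17)$. Corollary
\ref{test} reduces the question at all heights to the heights $4$ and $9$ respectively. We
have not carried out these two tests.

The root poset of type $F_4$ is the quotient of the root poset of type $E_6$ by the diagram
involution. By Theorem \ref{C}, if the lattice of order ideals in type $E_6$ is fractionally
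Calabi-Yau in characteristic $2$, then the one in type $F_4$ is fractionally Calabi-Yau in
characteristics $2$ and $0$.
\end{remark}

\end{document}
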